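# Exact Critical Behavior of the O(N) Scalar Model in the Auxiliary-Mass Method at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evolution equation of the auxiliary-mass method is analysed without numerical approximation. For every integer $N\ge1$ we prove that it gives a second-order phase transition with $\gamma=2$ and $\delta=5$. We also determine the critical equation of state, which depends on $N$. For $N=0$, on a bounded field interval, we prove $\delta=5$ and $\gamma=1+1/\sqrt5$. This differs from the large-$N$ value previously claimed for mass flows.

---

The O(N) scalar model describes the critical points of polymers, fluids, superfluid helium, magnets and two-flavor QCD. Near these points thermal perturbation theory fails in the infrared. The auxiliary-mass method [1] avoids the failure by computing the effective potential at a large mass and then lowering the mass with an evolution equation.

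Ogure and Sato [2] integrated this equation numerically. They observed a second-order transition and, for $N=0,\dots,4$, fitted $\gamma$ between 1.13 and 1.66 and $\delta$ between 3.8 and 4.4. They later treated the broken phase and added derivative terms [3].

Near the transition the equation reduces to the three-dimensional Callan–Symanzik flow in the local potential approximation. From numerical fixed-point studies, Litim [4] concluded that this flow gives the large-$N$ value $\nu=1$, that is $\gamma=2$, for all $N\ge0$. Baldazzi, Percacci and Zambelli [5] found the same numerically for $N=1$. The value $\gamma=2$ is therefore due to these authors, although we know of no proof of it. For $N=1$ the flow resembles the dead-core problem of Guo, Ling and Souplet [6], who proved a rate faster than the self-similar one. The picture used below, of a small quasi-stationary core inside a linear outer region, goes back to Herrero and Velázquez [7].

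In the present paper the exponents are proved for the full thermal equation, together with the existence of the transition and the equation of state. The case $N=0$ turns out to be an exception to the large-$N$ value.

We consider the interaction $\lambda(\phi_a^2)^2/4!$ with true mass $m^2=-\mu^2$. The evolution equation and initial condition of Ref. [2] are

$$\frac{\partial V}{\partial m^2}=\frac{\phi^2}{2}+F(V'')+(N-1)F(V'/\phi),\tag{1}$$

$$V\big|_{m^2=M^2}=\frac{M^2\phi^2}{2}+\frac{\lambda\phi^4}{4!}+P\Big(M^2+\frac{\lambda\phi^2}{2}\Big)+(N-1)P\Big(M^2+\frac{\lambda\phi^2}{6}\Big),\tag{2}$$

where

$$P(w)=\frac{T}{2\pi^2}\int_0^\infty dy\,y^2\log\big(1-e^{-\sqrt{y^2+w}/T}\big),\qquad F=\frac{dP}{dw}.$$

A solution means a classical even solution whose $V''$ and $V'/\phi$ have a positive lower bound on each closed interval of $m^2$ before the transition. We keep $M/T$ fixed and assume

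$$0<(N+8)\lambda T<48\pi M.\tag{3}$$

For $\lambda=1$ and $M=T$ this allows all $N\le142$.

We write $r^2=V''(0)=\chi^{-1}$, $\rho=r/T+\phi^2/T^2$ and $\tau=(T-T_c)/T_c$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $\phi$ and $m^2$, and $A\asymp B$ means that this holds in both directions. The scaling function $u(z)$ is the even analytic solution of

$$\sqrt{u+zu'}+(N-1)\sqrt u=N+\frac{z^2}{2},\qquad u(0)=1.\tag{4}$$

**Theorem 1.** *Let $N\ge1$ be an integer. There is a $T_c>0$ such that for $T>T_c$ eqs. (1), (2) have a unique solution, for all $\phi$, down to $m^2=-\mu^2$. The potential is strictly convex, and so is its limit at $T_c$. As $\tau\to0$,*

$$\chi\asymp\tau^{-2}.$$

*As $\rho\to0$, with $k=1$,*

$$V'=r^2\phi\,u(z)\,\big[1+O\big(\rho^k+\rho\log\rho^{-1}\big)\big],\qquad z^2=\frac{8\pi\phi^2}{Tr}.\tag{5}$$

*At $T=T_c$, with the same error,*

$$V'\simeq\frac{16\pi^2}{(N-1+\sqrt5)^2}\,\frac{\phi^5}{T^2}.\tag{6}$$

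**Theorem 2.** *Let $N=0$, fix $T$, and let $\Phi>0$ be sufficiently small. Solve eqs. (1), (2) on $|\phi|\le\Phi$. Prescribe $V(\Phi)$ as any smooth function of $m^2$, compatible with these equations at $m^2=M^2$, such that $2\Phi^{-2}\partial V(\Phi)/\partial m^2$ stays in a compact subset of $(0,1)$. Then the solution exists down to some $m_c^2<0$, and*

$$\chi\asymp(m^2-m_c^2)^{-(1+1/\sqrt5)}.$$

*Eq. (5) holds with $k=(\sqrt5-1)/2$, and eq. (6) holds at $m_c^2$.*

The proofs use the maximum principle and two standard facts [8].

- **(a)** A smooth quasilinear parabolic equation on a ball, with compatible Dirichlet or nonlinear Neumann data, has a classical solution. It can be continued while the solution and its gradient stay in a compact set on which the equation is uniformly parabolic. Interior derivative estimates depend only on this set and the initial data.
- **(b)** Consider a nonnegative supersolution of a uniformly parabolic linear equation with bounded coefficients. If it is positive initially, then at each interior point it has a positive lower bound on any bounded time interval.

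We first rewrite the equation. Take $T=1$ and put

$$s=M^2-m^2,\quad x=\phi^2,\quad W=V'/\phi,\quad L=V''=W+\phi W',\quad p=W'/\phi,\quad c=\frac1{8\pi}.$$

Let $q(w)=F(0)-F(w)$ and $f=dq/dw$. Expansion of the Bose factor gives

$$f(w)=\frac1{8\pi^2}\sum_{j\ge1}K_0(j\sqrt w).$$

Since $K_0(j\sqrt w)=\frac12\int_0^\infty e^{-wt-j^2/4t}dt/t$, the function $f$ is decreasing and log-convex. Thus $\kappa=-f'/f$ is positive and decreasing. Comparing the sums for $f$ and $f'$ with integrals, we get

$$f\le\frac{c}{2\sqrt w},\qquad -f'\le\frac{c}{4w^{3/2}}.\tag{7}$$

Both are equalities up to a factor $1+O(\sqrt w\log w^{-1})$ as $w\to0$.

With $S=q(L)+(N-1)q(W)$, eq. (1) becomes $V_s=-x/2-NF(0)+S$. Hence

$$W_s=-1+S'/\phi=-1+f(L)(\phi p'+3p)+(N-1)f(W)p.\tag{8}$$

For a radial function on $\mathbb R^{N+2}$ this is the quasilinear equation

$$W_s=-1+f(L)\Delta W+(N-1)\frac{f(W)-f(L)}{L-W}|\nabla W|^2,$$

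so (a) applies.

The central quantity is the response to the auxiliary mass,

$$Y=-W_s=1-S'/\phi\quad(N\ge1),\qquad Y=-2V_s/x=1-2S/x\quad(N=0).$$

In both cases

$$\frac{d r^2}{ds}=-Y(0,s).\tag{9}$$

Differentiation with respect to $s$ gives a linear equation,

$$\mathcal AY\equiv Y_s-a\,(Y''+nY'/\phi)+vY=0,\qquad a=f(L).\tag{10}$$

For $N\ge1$ its coefficients are

$$n=2+(N-1)\frac{f(W)}{f(L)}-\kappa(L)\phi L',$$

$$v=-\frac{[f(L)+(N-1)f(W)]'}{\phi}=\kappa(L)(1-Y)+(N-1)f(W)\,p\,[\kappa(W)-\kappa(L)].\tag{11}$$

For $N=0$ they are

$$n=4-\frac{f(W)}{f(L)},\qquad v=\frac{2[f(W)-f(L)]}{x}=\frac{f(W)-f(L)}{q(L)-q(W)}\,(1-Y).\tag{12}$$

Since $n>0$ at $\phi=0$, the maximum principle also holds at the origin.

We next check the initial condition. Call a profile *admissible* if $W>0$, $p$ is positive and bounded, and $0<Y<1$. Put $g=\lambda/(16\pi M)$, so that eq. (3) reads $(N+8)g<3$. Eq. (2) gives

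$$W_0(0)=M^2+\frac{N+2}{3}\lambda F(M^2),$$

$$p_0=\frac\lambda3-\lambda^2f\Big(M^2+\frac{\lambda x}2\Big)-\frac{N-1}{9}\lambda^2f\Big(M^2+\frac{\lambda x}6\Big).$$

For $N\ge1$, eq. (7) yields $0<p_0\le\lambda/3$ and $0\le\phi p_0'\le\lambda g(N+8)/9<\lambda/3$. Eq. (8) then gives $0<1-Y_0\le g(N+3)/3<1$. For $N=0$ we find $0<p_0<\lambda/2$ and $0<1-Y_0\le2f(W_0)p_0<g<1$. The initial condition is therefore admissible. Also $W_0\to\infty$ as $\phi\to\infty$.

We now show that a transition occurs for $N\ge1$. Take any admissible $W_0$ and solve eq. (8) on $\phi\le R$ with $W(R,s)=W_0(R)-s$. For compatibility, multiply the initial $S'$ by a cutoff that vanishes at $R$ and differs from 1 only on a very short interval. This changes $W_0$ arbitrarily little in $C^1$. Differentiating eq. (8) gives

$$p_s=f(L)\Big(p''+\frac{4p'}\phi\Big)+(N-1)f(W)\frac{p'}\phi+f'(L)(\phi p'+3p)^2+(N-1)f'(W)p^2.\tag{13}$$

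The maximum principle gives the following bounds in turn.

1. $W\le W_0(R)-s$, so $p\ge0$ at $R$. Eq. (13) can be read as a linear homogeneous equation for $p$, so $p\ge0$ everywhere. In particular $L\ge W$.
2. $Y\ge0$, since $Y=1$ at $R$.
3. $Y\le1$. Indeed, $Z=1-Y$ obeys $\mathcal AZ=v\ge\kappa(L)Z$ by eq. (11). It follows that $v\ge0$.
4. $W\ge W_0-s$, with equality at $R$, so $p(R,s)\le p_0(R)$. The last two terms of eq. (13) are nonpositive, so $p\le\sup p_0$.

By (a) the solution exists for $s<W_0(0)$, and a subsequence converges as $R\to\infty$. The limit is admissible by (b).

The solution is unique. The difference of two solutions $V$ is bounded because $F$ is bounded. It obeys a linear equation whose coefficients of $\partial_\phi^2$ and $\phi^{-1}\partial_\phi$ are bounded and nonnegative. Comparison with $\pm\epsilon(x+Cs)$ shows that it vanishes.

Restarting the construction gives a maximal interval $0\le s<s_c$, with

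$$s_c-s\ge r(s)^2.\tag{14}$$

The positive quantity $V(\phi)-V(0)$ decreases at a rate at least $x/2-NF(0)$. Taking $x$ large shows that $s_c<\infty$. By eq. (14), $r\to0$ as $s\to s_c$.

The critical temperature follows from dimensional analysis. Eq. (14) gives $s_c\ge W_0(0)>M^2$. In units of $T$ the physical point is $s=M^2+\mu^2/T^2$, and $s_c$ does not depend on $T$. Therefore

$$T_c=\frac{\mu}{\sqrt{s_c-M^2}},\qquad s_c-s=\mu^2(T_c^{-2}-T^{-2})\asymp\tau.\tag{15}$$

We also need $Y$ to stay away from 1. Choose $\Phi$ with $W_0(\Phi/2)>s_c+1$. On $\Phi/2\le\phi\le2\Phi$, eq. (10) is then uniformly parabolic with bounded coefficients up to $s_c$. The function $Z=1-Y$ obeys $Z_s-a(Z''+nZ'/\phi)=vY\ge0$. Applying (b) at $\phi=\Phi$, and then the minimum principle, we obtain for some $\epsilon>0$

$$0<Y\le1-\epsilon\quad\text{on }Q=[0,\Phi]\times[0,s_c).\tag{16}$$

For $N=0$ the boundary condition prescribes $Y(\Phi,s)$. It is thus a nonlinear Neumann condition for $W$. By eq. (12), $1-Y$ obeys a linear homogeneous equation, so it stays positive. Then $v\ge0$, and eq. (16) follows from the maximum principle. In particular $L\ge W\ge r^2$, and $r$ decreases.

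Put $w_*=W_0(0)+1$ and take $\Phi$ so small that

$$\Phi^2/2<q(w_*+1)-q(w_*),\qquad \Phi^2<4f(w_*+1).$$

As long as $W\le w_*$, the bound $S\le x/2$ gives $L\le w_*+1$ and $p\le1/[2f(w_*+1)]$. Integrating $p$ shows that $W$ never reaches $w_*$. By (a) the solution continues until $r\to0$. This happens at a finite $s_c$, because $V(\Phi)-V(0)$ is positive and decreases at a rate bounded below. Eq. (9) gives $s_c>M^2$.

From here on the two cases are treated together. With $\rho=r+x$, we claim that on $Q$

$$W\asymp L\asymp\rho^2,\qquad a\asymp\rho^{-1},\qquad v\asymp\rho^{-2},\qquad n=n(0)+O(x/\rho),\quad n(0)\ge2.\tag{17}$$

In both cases $W$ and $L$ are bounded on $Q$. In this range $q\asymp w^{1/2}$, $f\asymp w^{-1/2}$ and $\kappa\asymp w^{-1}$.

For $N\ge1$, eq. (16) gives $S\asymp\rho$. Since $q(L)\le S\le Nq(L)$, we have $L\asymp\rho^2$, and hence $W=\phi^{-1}\int_0^\phi L\asymp\rho^2$. From $f(L)L'\le S'\le\phi$ and $(\phi^2W')'=\phi L'$ we get $0\le W'\lesssim\phi\rho$. The expression for $S'$ then gives $|L'|\lesssim\phi\rho$. Eq. (17) now follows from eq. (11).

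For $N=0$, eq. (16) gives $\sqrt L-\sqrt W\asymp x$. In the identity

$$\phi(\sqrt W)'=(\sqrt L-\sqrt W)+\frac{(\sqrt L-\sqrt W)^2}{2\sqrt W},$$

the first term gives $\sqrt W\gtrsim\rho$. The second term is then $O(x)$, so $\sqrt W\lesssim\rho$. Thus $L-W\asymp x\rho$, and eq. (17) follows from eq. (12).

The transition is now seen to be second order. The function $V-V(0)$ decreases with $s$ and $V''$ is locally bounded, so $V'$ has a limit at $s_c$. By eq. (17) the limit satisfies $V''\gtrsim\phi^4$ on $[0,\Phi]$. For $N\ge1$ and larger fields, $V''\ge W\ge W(\Phi)>0$. The curvature at the origin thus vanishes continuously, and neither a second minimum nor a flat part appears.

To find the exponents, we first show that $Y$ vanishes at the critical point. Let $Z=(r^2+x^2)^{\theta/2}$ with $0<\theta<1$. Eqs. (9) and (17) give

$$\mathcal AZ\ge(v-C\theta\rho^{-2})Z,$$

which is nonnegative if $\theta$ is small. Since $Z$ is bounded below at $s=0$ and at $\phi=\Phi$, comparison yields

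$$Y\lesssim\rho^\theta,\qquad |r_s/r|\lesssim r^{\theta-2}.\tag{18}$$

This excludes the self-similar behavior $r^2\asymp s_c-s$.

We next derive the scaling form. Eq. (4) reads

$$zu'=\big[N+z^2/2-(N-1)\sqrt u\big]^2-u.$$

At $z=0$, $u=1$ the right side vanishes and its $u$-derivative is $-N\le0$. By the Briot–Bouquet theorem there is a unique solution analytic in $z^2$. Differentiating eq. (4) gives a linear equation for $zu'$ with a positive source, so $u$ increases. For $N\ge1$ this implies $\sqrt u\le1+z^2/2N$. For $N=0$ the equation is sublinear in $u$. The solution therefore exists for all $z$.

Put $w=\sqrt u/z^2$ and $\Sigma=\frac12+Nz^{-2}$. Then

$$zw'=G(w,\Sigma)\equiv\frac{[\Sigma-(N-1)w]^2-5w^2}{2w}.$$

The function $G(\cdot,\frac12)$ vanishes at $w_\infty=1/[2(N-1+\sqrt5)]$, and

$$\frac{G(w,\Sigma)-G(w_\infty,\Sigma)}{w-w_\infty}=-\frac{\Sigma^2}{2ww_\infty}+\frac{(N-1)^2-5}{2}.$$

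For $N\ge1$ this is at most $-5/2$, because $\Sigma\ge(N-1)\max(w,w_\infty)$, and $G(w_\infty,\Sigma)=O(z^{-2})$. For $N=0$ it is at most $-2$, and $G(w_\infty,\Sigma)=0$. In both cases integration gives

$$u=w_\infty^2z^4[1+O(z^{-2})],\qquad u+zu'=5w_\infty^2z^4[1+O(z^{-2})].\tag{19}$$

Suppose now that $Y\lesssim\rho^\alpha$ with $0<\alpha\le1$. For small $\rho$, put $\epsilon_1=C(\rho^\alpha+\rho\log\rho^{-1})$. The definition of $Y$ and the asymptotic form of $f$ show that on $[0,\phi]$

$$\sqrt L+(N-1)\sqrt W=Nr+\frac{x}{2c}$$

up to a relative error smaller than $\epsilon_1$. The function $\tilde W=r^2u(\phi/\sqrt{cr})$ solves this equation exactly.

The function $(1+\epsilon_1)^2\tilde W$ starts above $W$. At a first contact point it would have the larger $L$, and hence the larger slope, which is impossible. The same argument applies from below. Using the equation once more for $L$, we find

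$$\frac W{\tilde W},\ \frac{L}{\tilde W+\phi\tilde W'}=1+O(\rho^\alpha+\rho\log\rho^{-1}).\tag{20}$$

We use this first with $\alpha=\theta$. In terms of $D=x\partial_x$,

$$\mathcal A=\partial_s-\frac{4a}{x}(D^2+bD-e),\qquad b=\frac{n-1}{2},\quad e=\frac{xv}{4a}.$$

Let $x\ge r$ be small and put $\omega=r/x+x^\theta$. Up to errors $O(\omega)$, eqs. (19) and (20) give

$$c\sqrt W/x=w_\infty,\qquad L/W=5,\qquad f(W)/f(L)=\sqrt5,\qquad W\kappa(W)=L\kappa(L)=\tfrac12.$$

For $N\ge1$ the identity $f(L)\phi L'+(N-1)f(W)(L-W)=x(1-Y)$ also gives $\phi L'/L=4+O(\omega)$. Substitution in eqs. (11) and (12) yields

$$b=l-k+O(\omega),\qquad e=kl+O(\omega),\tag{21}$$

where

$$(k,l)=\Big(1,\ \frac{1+\sqrt5(N-1)}2\Big)\ \ (N\ge1),\qquad (k,l)=\Big(\frac{\sqrt5-1}2,\ 1\Big)\ \ (N=0).$$

The outer operator is therefore approximately $(D-k)(D+l)$, with $0<k\le1$ and $l\ge\frac12$.

The main step is the sharp estimate

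$$Y\asymp\rho^k\tag{22}$$

on $x\le x_1$, $s_1\le s<s_c$. We prove it with barriers of the form

$$Z=e^\Psi,\qquad \Psi=-\int_x^{x_1}\sigma(x',s)\frac{dx'}{x'}.$$

For these,

$$\frac{\mathcal AZ}{Z}=\Psi_s-\frac{4a}{x}E,\qquad E=D\sigma+\sigma^2+b\sigma-e.$$

Both slopes $\sigma$ are built from

$$d=\max\{K(r/x)^{1/4},\ x^{\theta/16}\},\qquad Dd\ge-d/4.$$

We choose $K$ large, then $x_1$ small with $x_1^{\theta/16}<k$, and then $s_1$ close to $s_c$. For $x\ge r$ we have $\omega\le(K^{-1}+x_1^{15\theta/16})\,d$, so $\omega/d$ is as small as we wish.

The function $d$ depends on $s$ only where $x^{1+\theta/4}\le K^4r$. At such points with $x\ge r$ we have $x/r\le K^4r^{-\theta/4}$, and eq. (18) gives $x^2|r_s/r|\lesssim K^8r^{\theta/2}$. Consequently, if $x\ge r$ and $\sigma=k\pm d$ on $[x,x_1]$, then

$$|\Psi_s|\le|r_s/r|\,d\;\mathbf 1\{x^{1+\theta/4}\le K^4r\}\lesssim K^8r^{\theta/2}\,\frac d{x^2}.\tag{23}$$

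For the upper barrier take $\sigma=\max(k-d,0)$.

- Where $d<k$ we have $x>r$, and eq. (21) gives $E\le d/4-ld+C\omega\le-d/8$. Since $a/x\asymp x^{-2}$, eq. (23) shows that $\mathcal AZ\ge0$.
- Where $d\ge k$ we have $x\le(K/k)^4r$ and $\mathcal AZ/Z=\Psi_s+v$. Here $v\gtrsim r^{-2}$ and $|\Psi_s|\lesssim r^{\theta-2}$, with constants depending on $K$. Again $\mathcal AZ\ge0$.

For the lower barrier take $\sigma=\min(\Lambda\xi,\,k+d)$ with $\xi=x/r$. By eq. (17) there is a constant $C_0$ with $b\ge-C_0\xi$ and $e\le C_0\xi$. Fix $\Lambda=C_0+2$ before choosing $K$. The two branches cross once, at a point $\xi_1\ge(K/\Lambda)^{4/5}$ that is bounded in terms of $K$.

- For $\xi\le\xi_1$ we have $E=\Lambda\xi(1+b+\Lambda\xi)-e\ge\xi$. Thus $4aE/x\gtrsim r^{-2}$, whereas $|\Psi_s|\lesssim r^{\theta-2}$. Hence $\mathcal AZ\le0$.
- For $\xi\ge\xi_1$ both $\omega$ and $\omega/d$ are small, so $E\ge-d/4+(k+l)d-C\omega(1+d)\ge d/2$. Eq. (23) again gives $\mathcal AZ\le0$.

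Both barriers are $C^1$, piecewise $C^2$ in $\phi$, and smooth at the origin. The comparison principle applies, using one-sided second derivatives at the joints. Both satisfy $Z\asymp\rho^k$, because $\int_r^{x_1}d\,dx/x$ is bounded uniformly in $r$.

On $s=s_1$, and by (b) on $x=x_1$, the function $Y$ lies between two positive constants. So do the barriers. Comparison with constant multiples of them proves eq. (22).

Finally we read off the exponents. Eqs. (9) and (22) give $-dr^{2-k}/ds\asymp1$. Hence $r^{2-k}\asymp s_c-s$, and

$$\gamma=\frac{2}{2-k}=\begin{cases}2&(N\ge1),\\ 1+1/\sqrt5&(N=0).\end{cases}$$

Eq. (20) with $\alpha=k$ is eq. (5). Letting $r\to0$ at fixed $\phi$ and using eq. (19) gives eq. (6), so $\delta=5$. Together with eq. (15), this proves both theorems. ∎

The equation of state is not the large-$N$ one, even where the exponents are. Eq. (4) gives

$$u=1+\frac{z^2}{N+2}+\frac{(N+8)\,z^4}{4(N+4)(N+2)^2}+\cdots,$$

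and for $N=1$ the series terminates: $u=1+z^2/3+z^4/20$. The ratio of the $z^4$ coefficient to the square of the $z^2$ coefficient is independent of the normalization of $z$. It equals $(N+8)/[4(N+4)]$ and reaches the large-$N$ value $1/4$ only at $N=\infty$.

| $N$ | $\gamma,\ \delta$ of eq. (1), exact | $\gamma,\ \delta$ fitted in [2] | field theory, as quoted in [2] |
|---|---|---|---|
| 0 | $1+1/\sqrt5\approx1.447$, 5 | 1.13, 3.8 | 1.16, 4.77 |
| 1 | 2, 5 | 1.37, 4.0 | 1.24, 4.76 |
| 2 | 2, 5 | 1.47, 4.2 | 1.32, 4.78 |
| 3 | 2, 5 | 1.60, 4.4 | 1.40, 4.78 |
| 4 | 2, 5 | 1.66, 4.4 | 1.48, 4.85 |

*Table 1. Critical exponents. The exact entry for $N=0$ refers to the setting of Theorem 2.*

The fitted values in Table 1 lie between the Landau values $(1,3)$ and the exact ones. This is what one expects of slopes measured at a finite distance from $T_c$, although we have not repeated the numerical calculation. For $N\ge1$ they cannot be the asymptotic exponents of eq. (1).

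The arguments from eq. (17) onward apply unchanged when $q(w)$ is exactly $c\sqrt w$, which is the Callan–Symanzik flow. The exceptional exponent at $N=0$ is thus not a thermal effect. It arises because the term $Nr$ is absent from the equation for $\tilde W$.

These results have three limitations. They concern the evolution equation, and do not improve the known exponents of the field theory itself [9]. They cover only $T\ge T_c$. For $N=0$ the exponent is independent of the admissible boundary data, but we have not proved existence on the whole field axis.

In conclusion, the auxiliary-mass equation provably gives a second-order transition, with exactly known exponents and equation of state. For $N\ge1$ its susceptibility exponent does not depend on $N$. A calculation that aims at the physical exponents must therefore go beyond the zero-momentum approximation of the self-energy.
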